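\documentclass[amsmath,amssymb,prl]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Rounded and True Singularities of Anderson-Localized Eigenstates in Two and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has indicated that, for bounded diagonal disorder, the averaged inverse participation ratio ($IPR$) of the Anderson model has a kink inside the localized phase. We prove that in dimensions $d\ge2$ this kink does not exist at finite disorder $W$. The $IPR$ and its whole distribution are infinitely differentiable in energy wherever the fractional moments of the Green function decay exponentially. A true kink develops as $W\to\infty$, and we obtain its shape and its rounding on the scale $1/W$. It is the first of infinitely many singularities of the eigenstates, located at the largest eigenvalues of lattice animals. In the limiting $IPR$ these include a corner, a logarithmic cusp and a jump.
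\end{abstract}

\maketitle

Anderson's discovery that disorder can localize the states of a lattice \cite{anderson} led to one distinguished energy within a band, the mobility edge. Scaling theory later addressed the dimensions in which such an edge occurs \cite{abrahams}, and localization is now a theorem at strong disorder and near the band edges \cite{am,stolz}. Whether averages can be singular {\it inside} the localized phase has been studied mainly for the density of states ($DOS$). Edwards and Thouless found a window of analyticity around the band center \cite{thouless}. Smoothness results followed for chains \cite{st}, for high disorder \cite{bckp} and, with smooth disorder distributions, for the localized regime \cite{dkm}. These results concern a single averaged resolvent. The shape of an eigenstate involves two resolvents at the same energy, a case that is left out even by the results on correlations for analytic distributions \cite{bh}.

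Johri and Bhatt \cite{jb} reported from numerical data in $d=1,2,3$ that the averaged $IPR$ turns down with a non-analytic peak when the disorder is bounded. They attributed the peak to the sudden loss of single-site states. They then derived a kink in a two-site model and left its survival in the thermodynamic limit as an open question \cite{jb2}. They also suggested a further transition from two to three resonant sites. Ujfalusi and Varga \cite{uv} compared two- and three-site models with simulations. Here we treat the infinite lattice rigorously for every $d\ge2$. The kink is absent at finite disorder, while at infinite disorder there is a singularity for every cluster size.

We take the hopping as the unit of energy, and write
\begin{equation}
H=A+\sum_x\epsilon_x|x\rangle\langle x| ,
\end{equation}
where $A$ is the adjacency matrix of the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $d\ge2$. The $\epsilon_x$ are independent with a common density $P$ of compact support. We assume that $P$ is smooth outside a finite set $\mathcal K$, with
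\begin{equation}\label{class}
|P^{(j)}(\epsilon)|\le C_j\,\mathrm{dist}(\epsilon,\mathcal K)^{-j},\qquad j\ge0 .
\end{equation}
This covers the triangular and semicircular laws, as well as the box distribution on $(-W/2,W/2)$, whose band edge is $E_B=W/2+2d$.

The extent of a wavefunction is measured by the moments
\begin{equation}
I_q(\Psi)=\frac{\sum_x|\Psi_x|^{2q}}{(\sum_x|\Psi_x|^2)^q},\qquad q=2,3,\dots,
\end{equation}
of which $I_2$ is the inverse participation ratio. To probe their distributions as well as their means, we consider observables $O=h(I_q)$ with $h\in C^\infty[0,1]$. With $E_k,\Psi_k$ the normalized eigenpairs and $\E$ the disorder average, set
\begin{equation}
\nu_L(f)=L^{-d}\,\E\sum_k f(E_k)\,O(\Psi_k).
\end{equation}
If $\nu_L(f)\to\int f(E)N_O(E)\,dE$, then $N_1$ is the $DOS$, and $N_O/N_1$ is the mean of $O$ over eigenstates at energy $E$. In particular, $IPR(E)=N_{I_2}(E)/N_1(E)$ is the quantity plotted in Ref.~\cite{jb}.

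We call an open interval $J$ {\it localized} if the Green function $G(z)=(H-z)^{-1}$ on $\mathbb Z^d$ satisfies
\begin{equation}\label{fm}
\E|G_{x0}(E+i\eta)|^\theta\le Ce^{-c|x|}\qquad(E\in J,\ 0<\eta<1)
\end{equation}
for some $0<\theta<1$ and $c>0$. This is the standard criterion for the localized phase. For the box distribution it holds at all energies when $W>W_0(d)$ \cite{am}, and near the band edges for every $W$ \cite{stolz}.

\medskip\noindent{\bf Theorem 1.} {\it Let $d\ge2$ and let $P$ satisfy (\ref{class}). On every localized interval, the limit $N_O$ exists and is infinitely differentiable, for every observable $O=h(I_q)$.}
\medskip

For the box distribution, the $DOS$ is bounded below by a positive constant on each compact subinterval of $(-E_B,E_B)$ \cite{hm}. Hence {\it $IPR(E)$ is $C^\infty$ at every localized energy inside the band}. For $W>W_0(d)$ this is the whole open band, including the peak. Since $h$ is arbitrary, the loss of single-site states from the distribution of the $IPR$ is also smooth in energy.

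The idea of the proof, given in Appendices A and B, is as follows. Shifting $E$ amounts to shifting all site energies. The steps of $P$ obstruct this shift, and they cause the kink of the two-site model. On a large lattice, however, a change of one site energy can be compensated by changes at nearby sites, so that all levels close to $E$ and their mutual couplings stay fixed. For this, the products of the resonant wavefunctions must be linearly independent near that site, as in Arnold's transversality condition \cite{cdv}. We show that by enlarging the neighborhood, the probability of failure can be made smaller than any power of the resolution.

The peak is nevertheless sharp, as the limit of large disorder shows. Take the box distribution and write $E=W/2+y$; the lower half of the band follows by symmetry. Let $\lambda_n$ be the largest eigenvalue of the adjacency matrix $A_\Gamma$, maximized over sets $\Gamma\subset\mathbb Z^d$ of $n$ sites, and let $\lambda_0=-\infty$. By the Perron--Frobenius theorem, the maximizers are connected (they are lattice animals), and $\lambda_n$ increases strictly to $2d$. The first values are
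\[
\lambda_1=0,\qquad\lambda_2=1,\qquad\lambda_3=\sqrt2,\qquad\lambda_4=2 .
\]
Let $\lambda_{n-1}<y<\lambda_n$. For an $n$-site animal $\Gamma\ni0$ and $u\in[0,\infty)^{\Gamma\setminus0}$, define $g$ on $\Gamma$ and a number $u_*$ by
\begin{equation}\label{cluster}
g_0=1,\qquad (y+u_x)g_x=(A_\Gamma g)_x\ \ (x\ne0),\qquad u_*=(A_\Gamma g)_0-y .
\end{equation}
The dominance of small clusters, in the spirit of Lifshitz \cite{lifshitz}, takes the following exact form.

\medskip\noindent{\bf Theorem 2.} {\it Let $d\ge2$. As $W\to\infty$, locally uniformly for $\lambda_{n-1}<y<\lambda_n$,
\begin{equation}\label{animal}
W^nN_O(W/2+y)\to\mathcal N_O(y)=\sum_{\Gamma\ni0,\ |\Gamma|=n}\ \int_{u_*\ge0}O(g)\,du ,
\end{equation}
where the sum is over animals. The limit $\mathcal I=\mathcal N_{I_2}/\mathcal N_1$ of the $IPR$ has these properties.

(a) There is a corner at $y=0$. Namely, $\mathcal I=1$ for $y<0$, and
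\begin{equation}\label{dimer}
\mathcal I(y)=1-\frac{y}{1-y^2}\Big(\frac\pi2-2\arctan y\Big),\qquad0<y<1 .
\end{equation}

(b) There is a cusp of infinite slope at $y=1$. Namely, $\mathcal I(1-)=1/2$, and $1/2-\mathcal I(1+\delta)\sim c/\log(1/\delta)$ as $\delta\downarrow0$, with $c>0$.

(c) There is a jump at $y=2$. Namely, $\mathcal I(2+)<\mathcal I(2-)=1/4$.

(d) At every $\lambda_n$ with $n\ge3$, infinitely many of the moments $\mathcal N_{I_q}/\mathcal N_1$ are discontinuous.}
\medskip

Equation (\ref{dimer}) agrees with the large-$W$ limit of the two-site solution \cite{jb2,uv}, and (b) establishes, in this limit, the transition to three sites proposed in Ref.~\cite{jb2}. By Theorem 1, all these singularities are rounded at large finite $W$. For the first one we obtain the rounding explicitly.

\medskip\noindent{\bf Theorem 3.} {\it Let $d\ge2$, let $U_1,\dots,U_{2d}$ be independent and uniform on $(0,1)$, and put $\Pi(\zeta)=\mathrm{Prob}(\sum_jU_j^{-1}>\zeta)$. As $W\to\infty$, locally uniformly in $\zeta\in\mathbb R$,
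\begin{equation}\label{round}
WN_1\Big(\frac W2+\frac\zeta W\Big)\to\Pi(\zeta),\qquad
W\Big[1-IPR\Big(\frac W2+\frac\zeta W\Big)\Big]\to\frac{\pi d}{\Pi(\zeta)} .
\end{equation}}

Since $\Pi=1$ precisely for $\zeta\le2d$, the $IPR$ stays at $1-\pi d/W$, to this order, until $E=W/2+2d/W$. The two-site model instead puts the downturn at $W/2+1/W$. For large $\zeta$ we have $\Pi\sim2d/\zeta$, which matches the slope $-\pi/2$ of Eq.~(\ref{dimer}). Theorems 2 and 3 are proved in Appendix C.

In conclusion, for $d\ge2$ the feature found in Ref.~\cite{jb} is not a singularity of any finite order. At strong disorder it is a crossover of width $1/W$, and it is the first of an infinite sequence of features that become singular as $W\to\infty$. Our results have three limits. They do not decide real analyticity, so an essential singularity with all derivatives continuous remains possible. The proof of Theorem 1 uses $d\ge2$, and we do not treat the chain. Finally, at the values $W=20$ ($d=2$) and $W=32$ ($d=3$) simulated in Ref.~\cite{jb}, we rely on (\ref{fm}) as the meaning of localization and do not verify it.

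\section*{Appendix A}

We first prove the linear independence statement. Call a law {\it admissible} if the $\epsilon_x$ are independent, with densities bounded by $b$ and supported in $[-b,b]$. Let $|E|\le b$. Fix an integer $p\ge3$, and let
\[
m=8p,\qquad\eta=\kappa^p,\qquad|\Lambda|\le\kappa^{-1/4},
\]
with $\kappa$ sufficiently small. Constants $C,c$ may depend on $d,b,p$ and on the length $R$ below, but never on $\kappa$, $L$ or $E$.

For $Z\subset\Lambda$, let $H^Z$ be $H$ with the sites of $Z$ deleted. Put $D(Z)=\det(H^Z-E)$, which is almost surely nonzero, and let $G^Z(z)=(H^Z-z)^{-1}$, extended by zeros. Let $\psi=U(z)\xi$ be the solution of $(H-z)\psi=0$ off $Z$ with $\psi|_Z=\xi$, and put $F(z)\xi=((H-z)\psi)|_Z$. Thus $U$ consists of the columns of $1-G^ZA$ indexed by $Z$, and $F$ is the Schur complement:
\begin{equation}\label{schur}
G=G^Z+UF^{-1}U^T,\qquad F^{-1}=G_{ZZ}.
\end{equation}
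An omitted argument means $z=E$.

For $Y$ disjoint from $Z$, the determinant $\det G^Z_{YY}=D(Z\cup Y)/D(Z)$ is a product of $|Y|$ diagonal Green functions with successively more sites deleted. Each factor has the form $(\epsilon_y-\sigma)^{-1}$, where $\sigma$ and the later factors do not depend on $\epsilon_y$. Successive integration gives
\begin{equation}\label{det}
\E|\det G^Z_{YY}|^{1/2}\le C^{|Y|}.
\end{equation}

\medskip\noindent{\bf Lemma.} {\it There is $R=R(d,p)$ with the following property. Let $L\ge4R$, let $B$ be a cube of side $R$, and let the law be admissible. Outside an event of probability $C\kappa^{2p}$, there is a set $Z$ with $|Z|\le m$ for which (i) and (ii) hold.

(i) All entries of $G^Z$ are at most $\sqrt2/\kappa$ in modulus.

(ii) Let $U_B$ consist of the rows of $U$ in $B$. Let the columns of $w$ be orthonormal left singular vectors of $U_B$, one for each singular value $\ge\eta$, and let $w_x^T$ be the rows of $w$. Then, for every symmetric matrix $Q$ and every $S\subset B$ with $|S|\le m$,
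\begin{equation}\label{span}
\max_{x\in B\setminus S}|w_x^TQw_x|\ge\kappa^{10}\|Q\| .
\end{equation}}

{\it Step 1: choice of $Z$.} Following the maximal-volume principle \cite{gt}, choose $Z$ to maximize $\kappa^{|Z|}|D(Z)|$, with $D(\Lambda)=1$. Then $|\det G^Z_{YY}|\le\kappa^{-|Y|}$ for $Y$ disjoint from $Z$. For $Y\subset Z$ we have $|\det F_{YY}|=|D(Z\setminus Y)/D(Z)|\le\kappa^{|Y|}$. The cases $|Y|=1,2$ give (i), and also $\|F\|\le C\kappa$ when $|Z|\le m$.

Comparison with the empty set gives $|\det G_{ZZ}|\ge\kappa^{-|Z|}$. By (\ref{det}), the probability that $|Z|>m$ is therefore at most $\sum_{j>m}(C|\Lambda|\kappa^{1/2})^j\le C\kappa^{2p}$.

\smallskip{\it Step 2: variation of $\log|\psi|$.} Let $B'$ be the cube of side $3R$ concentric with $B$, and let $B''$ be $B'$ enlarged by one layer. Put
\[
a_x=\max(|\psi_x|,\kappa^4),\qquad \mathrm{Var}(\psi)=\sum_{\text{edges }xy\subset B'}|\log a_x-\log a_y| .
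\]
We claim that there is an integer $M=M(d,p)$, {\it independent of $R$}, such that outside probability $C\kappa^{2p}$,
\begin{equation}\label{tv}
\mathrm{Var}(U\xi)\le M\log(1/\kappa)\quad\text{for all }|\xi|\le1/\eta .
\end{equation}

By (i), these functions satisfy $|\psi_x|\le\kappa^{-p-2}$. Moving $\xi$ to a net of mesh $\kappa^6$ changes each $a_x$ by at most a factor 2. There are at most $C\kappa^{-(p+7)m}$ pairs of a set $Z$ and a net point. It therefore suffices to bound by $C\kappa^{p'}$, with $p'=2p+(p+7)m$, the probability that a {\it fixed} pair has $\max|\psi_x|\le\kappa^{-p-2}$ and $\mathrm{Var}(\psi)>(M-1)\log(1/\kappa)$.

Fix the integers $n_x=\lfloor\log a_x\rfloor$ for $x\in B''$, and the set $\Omega=\{x\in B''\setminus Z:|\psi_x|>\kappa^4\}$. There are at most $(\log1/\kappa)^C$ choices. Call $x\in B'$ regular if it is neither in $Z$ nor adjacent to $Z$. For regular $x$, put $\gamma_x=\max_{y\sim x}(n_y-n_x)_+$. Charging each edge between regular sites to its lower end gives
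\begin{equation}\label{charge}
\mathrm{Var}(\psi)\le2d\sum_x\gamma_x+2d(2d+1)m(p+6)\log(1/\kappa)+C .
\end{equation}

We now use the wavefunction as the integration variable, as Kunz and Souillard do for chains \cite{ks}. Fix the site energies outside $\Omega$. The map $\epsilon_\Omega\mapsto\psi_\Omega$ is injective on our event. Indeed, $\psi_\Omega$ and $\xi$ determine the rest of $\psi$ through $G^{Z\cup\Omega}$, and then $\epsilon_x=E-(A\psi)_x/\psi_x$. Since $\partial\psi_x/\partial\epsilon_y=-G^Z_{xy}\psi_y$,
\[
d\epsilon_\Omega=\mathcal J\prod_{x\in\Omega}\frac{d\psi_x}{|\psi_x|},\qquad\mathcal J=\Big|\frac{D(Z)}{D(Z\cup\Omega)}\Big| .
\]

Let $G'$ be the restriction of $G^{Z\cup\Omega}$ to the neighbors of $\Omega$ outside $Z\cup\Omega$. By the Schur formula, $\pm\mathcal J$ is a linear combination of minors of $G'$ with bounded coefficients. By the Cauchy--Binet formula, every minor is at most
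\[
\det(1+G'^2)^{1/2}=|\det(1+iG')|\le\sum_Y|\det G'_{YY}| .
\]
Thus $\E\mathcal J^{1/2}\le C$ by (\ref{det}). Outside probability $C\kappa^{p'}$ we have $\mathcal J\le\kappa^{-2p'}$ for all $\Omega$.

At a regular site, the wave equation gives $|\sum_{y\sim x,\,y\in\Omega}\psi_y|\le Ce^{n_x}$. If $\gamma_x>0$, the maximizing neighbor lies in $\Omega$. Its amplitude is then confined to a set of $d\psi/|\psi|$ measure at most $Ce^{-\gamma_x}$. Sites in one residue class modulo $3\mathbb Z^d$ have disjoint sets of neighbors, and some class carries at least a fraction $3^{-d}$ of $\sum\gamma_x$.

Each choice of $(n_x)$ and $\Omega$ therefore contributes probability at most $C\kappa^{-2p'}\exp(-3^{-d}\sum\gamma_x)$. By (\ref{charge}), this is at most $C\kappa^{p'+1}$ once $M$ is large in terms of $d$ and $p$. Summing over the choices proves (\ref{tv}).

\smallskip{\it Step 3: few small amplitudes.} A unit vector in the column space of $w$ is the restriction to $B$ of some $\psi=U\xi$ with $|\xi|\le1/\eta$. Let $\mu$ be a median of $a_x$ on $B'$.

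A set $X$ with at most half the sites of a cube has at least $|X|^{1-1/d}$ boundary edges in the cube \cite{bl}. Apply this to the level sets of $\log a_x$ and integrate over the levels. Then (\ref{tv}) shows that $a_x>\mu/\kappa$ at no more than $M^{d/(d-1)}$ sites, and likewise for $a_x<\kappa\mu$. Since $d\ge2$, fewer than $r=2M^2+1$ sites are exceptional in this sense.

Take $R\ge2r+1$. Among the cubes obtained by adding $2,4,\dots,2r$ layers to $B$, one has no exceptional site in its last layer or in the next layer outside. Let $\tilde\psi$ be $\psi$ cut off to this cube, and let $\varrho$ be $(H-E)\tilde\psi$ restricted to $\Lambda\setminus Z$. Then $\varrho$ is supported on those two layers, and $\|\varrho\|\le C\mu/\kappa$. Also $\tilde\psi=U(\tilde\psi|_Z)+G^Z\varrho$, so Step 1 gives
\[
\|(H-E)\tilde\psi\|\le C\kappa\|\tilde\psi\|+C\mu\kappa^{-2}.
\]
On the other hand, any function supported in $B'$ satisfies $\|\tilde\psi\|\le C\|(H-E)\tilde\psi\|$. This follows by solving for it layer by layer, starting from two empty layers. Hence $1\le\|\tilde\psi\|\le C\mu\kappa^{-2}$.

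At non-exceptional sites we now have $a_x\ge c\kappa^3$, and so $|\psi_x|\ge\kappa^4$. It follows that, for any set $Y$ of $r$ sites of $B$, the rows of $w$ in $Y$ form a matrix with smallest singular value at least $\kappa^4$. Therefore
\begin{equation}\label{rank}
\max_{y,y'\in Y}|w_y^TQw_{y'}|\ge\kappa^8\|Q\|/r .
\end{equation}

\smallskip{\it Step 4: exposing the disorder.} We combine a net of boundary data with layer-by-layer exposure, an idea taken from probabilistic unique continuation \cite{ds}. Let $R=(2m+1)R_1$. Suppose that (\ref{rank}) holds but (\ref{span}) fails for some $S$ and some $Q$ with $\|Q\|=1$. Some subcube $B_1\subset B$ of side $R_1$ misses $Z\cup S$. In its interior, with $\alpha_x=E-\epsilon_x$,
\begin{equation}\label{rec}
w_{x+e_1}=\alpha_xw_x-w_{x-e_1}-\sum_{i\ge2}(w_{x+e_i}+w_{x-e_i}).
\end{equation}
Thus $w$ on $B_1$ is determined by the $\alpha_x$ and by its values on the two bottom layers and the side faces.

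Round these values and $Q$ to precision $\kappa^{10}$. The number of possible outcomes is at most
\[
C\kappa^{-10(2dmR_1^{d-1}+m^2)} .
\]
For each outcome, (\ref{rec}) defines a function $\tilde w$ that is polynomial in the $\alpha_x$. For the correct outcome $|\tilde w-w|\le C\kappa^{10}$. Hence $|\tilde w_x^T\tilde Q\tilde w_x|\le C\kappa^{10}$ throughout $B_1$, and (\ref{rank}) holds for $\tilde w,\tilde Q$ with lower bound $\kappa^8/(2r)$. We estimate the probability of these two properties for a fixed outcome.

For large $R_1$, the interior of $B_1$ contains at least $(R_1/4r)^d$ disjoint cells of side $3r$, arranged in slabs perpendicular to $e_1$. In each cell let $y_0$ be a central site of the bottom layer, and put
\[
Y=\{y_0+je_2:0\le j<r\},\qquad x=y_0+re_1 .
\]
Condition on all site energies below the slab. This fixes $\tilde w$ on $Y$. The vector $\tilde w_x$ then depends only on variables in its own cell, and it is affine in each of them. It is jointly affine in those of the bottom layer, and the coefficient of $\alpha_y$ is $T_y\tilde w_y$. Here $T_y$ is the response at $x$ to a unit source at $y+e_1$, an integer polynomial in the variables of higher layers.

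For $y\in Y$ the polynomial $T_y$ is nonzero. Indeed, the path that moves sideways at every step until it is below $x$, and then moves straight up, gives a monomial that no other path produces. The coefficient of $\alpha_y\alpha_{y'}$ in $\tilde w_x^T\tilde Q\tilde w_x$ is
\[
(2-\delta_{yy'})\,T_yT_{y'}\,\tilde w_y^T\tilde Q\tilde w_{y'} .
\]
If the rounded form of (\ref{rank}) holds on $Y$, the polynomial $\tilde w_x^T\tilde Q\tilde w_x$ therefore has a coefficient of modulus at least $\kappa^8/(2r)$.

A polynomial $\wp$ in boundedly many of the $\alpha_x$, of degree at most two in each and with a coefficient of modulus $a$, satisfies $\E|\wp|^{-1/3}\le Ca^{-1/3}$. For one variable this follows by factoring, and the general case follows by iteration. So each cell has both properties with conditional probability at most $C\kappa^{2/3}$.

Cells in one slab are conditionally independent. Exposing the slabs in order, and summing over the outcomes and the positions of $B_1$, bounds the failure probability by $C\kappa^\omega$, where
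\[
\omega=\tfrac23(R_1/4r)^d-10(2dmR_1^{d-1}+m^2).
\]
Since $r$ does not depend on $R$, we can choose $R_1$ so that $\omega\ge2p$. This proves the Lemma.

\section*{Appendix B}

We now prove Theorem 1. Constants may also depend on $P$ and $O$. The main step needs no localization: {\it for every $\sigma>0$ there are $L_0$ and $C$ such that}
\begin{equation}\label{fourier}
|\nu_L(e^{itE})|\le C|t|^{-\sigma}\qquad\text{for }L\ge L_0,\ |t|\ge L^{132d}.
\end{equation}
Define $\kappa$ by $|t|=\kappa^{-33}$, so that $|\Lambda|\le\kappa^{-1/4}$. Put $\ell=\kappa^{12}$, $\delta=\kappa^{32}$ and $\eta=\kappa^p$, with $p$ large.

\smallskip{\it Smoothing the disorder.} Let $T=|\Lambda|^{-1}\sum_ke^{itE_k}O(\Psi_k)$. Choose $\varphi\in C_c^\infty(-1,1)$ with integral one and vanishing moments of orders $1,\dots,2p-1$. Put $\varphi_\delta=\delta^{-1}\varphi(\cdot/\delta)$ and $P_\delta=P*\varphi_\delta$.

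By (\ref{class}), $\|P-P_\delta\|_1\le C\delta\log(1/\delta)$. Any product of factors $P$ and $|P_\delta|$ over $\Lambda$ is therefore at most twice an admissible law. Shifting all $\epsilon_x$ by $\tau$ multiplies $T$ by $e^{it\tau}$. Integrating by parts $j$ times in this direction gives
\begin{equation}\label{shift}
\Big|\int T\prod_xP_\delta(\epsilon_x)\,d\epsilon\Big|\le C_j\Big(\frac{|\Lambda|}{\delta|t|}\Big)^j\le C_j\kappa^{3j/4}.
\end{equation}
It remains to replace $P_\delta$ by $P$.

\smallskip{\it Passing to the resolvent.} Choose $\chi\in C_c^\infty(1/4,3/4)$ with $\int\chi(1/(1+v^2))\,dv=1$. With $\mathcal G=\eta\,\mathrm{Im}\,G(E+i\eta)$, put
\[
\Phi_E=\chi(\tr\mathcal G)\,h\Big(\frac{\sum_x\mathcal G_{xx}^q}{(\tr\mathcal G)^q}\Big),\qquad
T_\eta=\frac1{|\Lambda|\eta}\int e^{itE}\Phi_E\,dE .
\]
The function $\Phi_E$ vanishes outside a bounded energy interval, and $|T_\eta|\le C$ because $\int\tr\mathcal G\,dE=\pi\eta|\Lambda|$.

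For admissible laws, Minami's estimate bounds the probability of two eigenvalues in an interval $I$ by $(b|I||\Lambda|)^2$ \cite{minami}. So all level spacings exceed $2\sqrt\eta$ outside probability $C|\Lambda|^2\sqrt\eta$. When they do, $\Phi_E$ vanishes unless $E=E_k+\eta v$ for some $k$ and $|v|\le2$. There it equals $\chi(1/(1+v^2))O(\Psi_k)$, with error at most $C|\Lambda|\eta$. Hence, for every admissible law,
\begin{equation}\label{reg}
\E|T-T_\eta|\le C(|t|\eta+|\Lambda|^2\sqrt\eta).
\end{equation}

\smallskip{\it Replacing one site.} For any site $x_0$, and any choice of $P_x\in\{P,P_\delta\}$ at the other sites, we claim that
\begin{equation}\label{one}
\Big|\int\Phi_E\,(P-P_\delta)(\epsilon_{x_0})\prod_{x\ne x_0}P_x(\epsilon_x)\,d\epsilon\Big|\le C\kappa^{2p}.
\end{equation}
Let $B\ni x_0$ be a cube as in the Lemma. Call a configuration good if the conclusion of the Lemma holds and fewer than $m$ sites of $B$ have $\mathrm{dist}(\epsilon_x,\mathcal K)\le3\ell$. Bad configurations have probability at most $C\kappa^{2p}$.

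Fix the energies outside $B$. In the variables $\epsilon_B$, take a smooth partition of unity by nonnegative functions $\phi$ supported in boxes of side $\ell$, with bounded overlap and $j$th derivatives bounded by $C_j\ell^{-j}$. Boxes with no good configuration contribute at most $C\kappa^{2p}$ in total, after integration over the outside energies.

In any other box choose a good configuration $\epsilon^0$, and fix its $Z$, $U_B$ and $w$. Let $S$ consist of $x_0$ and the sites of $B$ where $\epsilon^0_x$ is within $3\ell$ of $\mathcal K$. Say that a function on the box has {\it size} $s$ if its derivatives of every order $j\ge0$ are bounded by $C_js\ell^{-j}$. Then $\phi$ and the $P_x$ with $x\in B\setminus S$ have size 1. By (i) and the resolvent expansion, $G^Z$ and $U$ have size $\kappa^{-2}$ in operator norm, both at $E$ and at $z=E+i\eta$.

Let $\Delta=\mathrm{diag}(\epsilon_B-\epsilon_B^0)$ and $\Theta=\Delta(1+G^Z_{BB}(\epsilon^0)\Delta)^{-1}$. The resolvent identity gives
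\begin{equation}\label{Fid}
F(\epsilon,E)=F(\epsilon^0,E)+U_B^T\Theta U_B,\qquad
F(\epsilon,z)=F(\epsilon,E)-i\eta\,U(\epsilon,E)^TU(\epsilon,z).
\end{equation}
The symmetric matrix $f=w^T\Theta w$ satisfies $\|\partial_xf-w_xw_x^T\|\le C\kappa^{11}$, and its derivatives of order $j\ge1$ are bounded by $C_j\kappa^{1-j}$.

Let $\mathcal D$ be the differential of $f$ in the variables $\epsilon_{B\setminus S}$. By (\ref{span}) and duality, $\mathcal D(\epsilon^0)$ maps onto the symmetric matrices and has a right inverse $\mathcal R$ of norm at most $C\kappa^{-10}$. Throughout the box $\|\mathcal{DR}-1\|\le C\kappa$. Define
\[
X=\partial_{x_0}+\sum_{x\in B\setminus S}v_x\partial_x,\qquad v=-\mathcal R(\mathcal{DR})^{-1}\partial_{x_0}f .
\]
(If $w$ has no columns, take $v=0$.) Then $Xf=0$, and $v$ has size $\kappa^{-10}$. Each application of $X$ therefore multiplies sizes by at most $\kappa^{-22}$.

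We have $\|U_B-ww^TU_B\|\le\eta$ and $\|U_B\|\le C/\kappa$. By (\ref{Fid}), the matrix $\mathcal M=F(\epsilon,z)/\eta$ is thus the sum of a function of $f$ and a term of size $\kappa^{-4}$. So $\|X^j\mathcal M\|\le C_j\kappa^{-26j}$ for $j\ge1$. Moreover $\|\mathcal M^{-1}\|=\eta\|G_{ZZ}(z)\|\le1$. From $\eta G=\eta G^Z+U\mathcal M^{-1}U^T$ we obtain $\|X^j(\eta G)\|\le C_j\kappa^{-30j}$. Allowing a factor $|\Lambda|$ for each differentiated sum over sites, we get
\[
|X^j\Phi_E|\le C_j\kappa^{-31j}.
\]

Now fix the energies on $S\setminus x_0$, and set
\[
\mu(\epsilon_{x_0})=\int\phi\,\Phi_E\prod_{x\in B\setminus S}P_x(\epsilon_x)\,d\epsilon_x .
\]
By integration by parts, differentiating $\mu$ amounts to applying $X+\mathrm{div}\,v$ to the integrand. Hence $|\mu^{(2p)}|\le C\kappa^{-62p}\ell^{|B\setminus S|}$. Moving the convolution onto $\mu$ and using the vanishing moments of $\varphi$ gives
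\[
\Big|\int\mu\,(P-P_\delta)\Big|\le C\ell\,\delta^{2p}\|\mu^{(2p)}\|_\infty\le C\kappa^{2p}\ell^{|B\setminus S|+1}.
\]
After integration over $S\setminus x_0$, the box contributes at most $C\kappa^{2p}\ell^{|B|}$. There are at most $C\ell^{-|B|}$ relevant boxes, which proves (\ref{one}).

Summing (\ref{one}) over the sites shows that the averages of $T_\eta$ with $P$ and with $P_\delta$ differ by at most $C\kappa^{2p}/\eta=C\kappa^p$. Together with (\ref{shift}) and (\ref{reg}), this proves (\ref{fourier}), because $p$ and $j$ are arbitrary.

\smallskip{\it The thermodynamic limit.} Now let $\eta$ be any small positive number, and let $f\in C^1_c(J)$. Put $\Xi(g)=\|g\|^2O(g)$, with $\Xi(0)=0$. In every volume,
\[
|\Xi(g)-\Xi(g')|\le C(\|g\|+\|g'\|)\|g-g'\| .
\]
Let $g_L=\eta G(E+i\eta)|0\rangle$ on $\Lambda$, and let $g_\infty$ be the same vector on $\mathbb Z^d$. Both have norm at most one. Translation invariance gives $\nu_L(f)=\E\sum_kf(E_k)\Psi_k(0)^2O(\Psi_k)$.

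Suppose that all spacings exceed $2\sqrt\eta$. For $|E-E_k|\le\sqrt\eta$, the vector $g_L$ is within $\sqrt\eta$ of $\eta\Psi_k(0)\Psi_k/(E_k-E-i\eta)$. The remaining energies contribute at most $C\sqrt\eta$ to $\eta^{-1}\int\|g_L\|^2dE$. Integrating the Lorentzians, and using Minami's estimate for the exceptional event, gives
\begin{equation}\label{local}
\Big|\nu_L(f)-\frac1{\pi\eta}\int f(E)\,\E\,\Xi(g_L)\,dE\Big|\le C\|f\|_{C^1}L^{2d}\eta^{1/3}.
\end{equation}

Identify $\Lambda$ with a cube centered at the origin. The resolvent identity bounds $\|g_L-g_\infty\|$ by $C\eta^{-1}\sum_{|x|\ge L/3}|g_\infty(x)|$. Since $|g_\infty(x)|\le|g_\infty(x)|^\theta$, condition (\ref{fm}) gives $\E\|g_L-g_\infty\|\le C\eta^{-1}e^{-cL}$.

Use (\ref{local}) for $L$ and for $L'\in[L,2L]$, with the same $\eta$, a large negative power of $L$. Summing over dyadic scales shows that $\nu_L(f)$ has a limit $\nu(f)$, and that
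\[
|\nu_L(f)-\nu(f)|\le C_\sigma\|f\|_{C^1}L^{-\sigma}\quad\text{for every }\sigma .
\]
Finally take $f=\chi_0(E)e^{itE}$ with $\chi_0\in C_c^\infty(J)$, and $L=\lfloor(|t|/2)^{1/(132d)}\rfloor$. By (\ref{fourier}) and the rapid decay of the Fourier transform of $\chi_0$, the number $\nu_L(f)$ decays faster than any power of $t$. So does $\nu(f)$. Thus $\chi_0\nu$ has a $C^\infty$ density, which proves Theorem 1.

\section*{Appendix C}

For the box distribution, the variables $u_x=W/2-\epsilon_x$ are uniform on $(0,W)$. Define $g$ and $u_*$ by (\ref{cluster}) with $\Gamma=\Lambda$; they do not depend on $u_0$. The energy $E=W/2+y$ is an eigenvalue with weight at the origin exactly when $u_0=u_*$, and its eigenvector is then $g$. Since $\partial E_k/\partial\epsilon_0=\Psi_k(0)^2$, integration over $\epsilon_0$ shows that $\nu_L$ has density
\begin{equation}\label{palm}
W^{-1}\,\E\big[\mathbf 1\{0\le u_*\le W\}\,O(g)\big].
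\end{equation}
We estimate (\ref{palm}) uniformly in large $L$. The estimates pass to $N_O$, which is continuous by Theorem 1.

Let $|x|$ denote graph distance. The self-avoiding walk expansion \cite{schenker} writes $g_x$ as a signed sum, over walks from $0$ to $x$, of products of diagonal Green functions with the earlier sites deleted. As in (\ref{det}), each factor contributes at most $CW^{-1/2}$ to the moment of order $1/2$. For large $W$ this gives $\sum_{|x|\ge r}\E|g_x|^{1/2}\le C_rW^{-r/2}$, and so
\begin{equation}\label{tail}
\mathrm{Prob}\Big(\sum_{|x|\ge2n+1}|g_x|>W^{-1}\Big)\le CW^{-n}.
\end{equation}

Put $a=1/(2n)$. Call a site with $0<|x|\le2n$ {\it shallow} if $u_x\le W^a$, and {\it deep} otherwise. The probability of $n$ or more shallow sites is at most $CW^{-n+1/2}$. This event and the one in (\ref{tail}) contribute $o(W^{-n})$ to (\ref{palm}), and we discard them.

\smallskip{\it Proof of (\ref{animal}).} There are now at most $n-1$ shallow sites. The matrix $y+u-A$ is at least $y-\lambda_{n-1}>0$ on them, and at least $W^a-C$ on the deep sites. Its inverse on $\{0<|x|\le2n\}$ is therefore bounded, and $g$ is of order $W^{-a}$ on the deep sites. Consequently $g$ and $u_*$ are within $CW^{-a}$ of the solution of (\ref{cluster}) on $\Gamma$, the connected cluster of the origin and the shallow sites attached to it.

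For this cluster, the Schur formula shows that $u_*\ge-\delta$ implies $\lambda_{\max}(A_\Gamma-u)\ge y-\delta$, where we set $u_0=0$. For $\delta=0$ the two conditions are equivalent. If $\delta<y-\lambda_{n-1}$, the eigenvalue condition forces $|\Gamma|=n$. It also forces $u$ to lie in a bounded set, because sending one $u_x$ to infinity deletes that site.

The set $u_*=0$ has measure zero, since $u_*$ is strictly decreasing in each $u_x$ (for $n=1$ it equals $-y$). The condition $u_*\le W$ holds automatically. The $n-1$ shallow variables have joint density $W^{1-n}$, and the other sites are deep with probability tending to one. This proves (\ref{animal}), uniformly for $y$ in compact subintervals.

\smallskip{\it Proof of (a).} The case $n=1$ gives $\mathcal I=1$. For $n=2$ put $s=y+u$. The domain is $y\le s\le1/y$, and $1-I_2=2s^2/(1+s^2)^2$. The integral of this function over the domain is $\pi/2-2\arctan y$. Division by the length $1/y-y$ gives (\ref{dimer}).

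\smallskip{\it Proof of (b).} Placing the origin at a site $x$ of an animal gives the term $\int\delta(y-\lambda_{\max}(A_\Gamma-u))\Psi_x^2\,O(\Psi)\,du$ in (\ref{animal}). Here the integral is over $[0,\infty)^\Gamma$, and $\Psi$ is the normalized top eigenvector. The sum over the placements can therefore be replaced by one fixed placement with the extra weight $\|g\|^2$.

All three-site animals are paths. Put the origin at the center, and let $b_1,b_2$ be the end amplitudes. The domain is $b_i\le1/y$, $b_1+b_2\ge y$, with measure $(1+b_1^2+b_2^2)(b_1b_2)^{-2}db_1db_2$. For $y=1+\delta$, each of the two corners near $b_i=0$ contributes $2\log(1/\delta)$ to the total mass, up to a bounded term. Heron's identity gives
\[
\frac12-I_2=\frac{(1+b_1+b_2)(b_1+b_2-1)(1+b_1-b_2)(1-b_1+b_2)}{2(1+b_1^2+b_2^2)^2}.
\]
This is positive inside the domain and at most $C\min(b_1,b_2)^2$. Its integral therefore has a finite positive limit as $\delta\downarrow0$. Together with (\ref{dimer}), this proves (b).

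\smallskip{\it Proof of (d).} As $y\uparrow\lambda_n$, the domains in (\ref{animal}) shrink to $u=0$ on the maximizing animals. The states therefore approach finitely many Perron vectors.

As $y\downarrow\lambda_n$, the domains for $|\Gamma|=n+1$ increase to $\{\lambda_{\max}(A_\Gamma-u)>\lambda_n\}$. We show that this set has finite volume when $n\ge3$. Let $u_j$ be the largest variable. Eliminating site $j$ gives
\[
\lambda_{\max}(A_\Gamma-u)\le\lambda_{\max}(A_{\Gamma\setminus j}-u)+2d/u_j .
\]
The first term on the right is at most $\lambda_n-c\min(1,\max_{i\ne j}u_i)$. Indeed, only finitely many graphs occur, and those attaining $\lambda_n$ have strictly positive Perron vectors. For large $u_j$ the other $n-1$ variables are thus at most $C/u_j$, and $\int^\infty u_j^{1-n}du_j<\infty$. By dominated convergence, the right limits are obtained by setting $y=\lambda_n$ in the integrals.

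Draw a state from the normalized measure in (\ref{animal}), and then a site with probability $\Psi_x^2$. The moments of the resulting intensity $\Psi_x^2$ are the ratios $\mathcal N_{I_q}/\mathcal N_1$. Every limit of its law from the left has finite support.

The limit from the right has no atoms. Indeed, $g_x^2/\|g\|^2$ is a rational function of $u$, and it is not constant, since it lies in $(0,1)$ and tends to 0 or 1 as all $u_i\to\infty$. By the Weierstrass theorem, two measures on $[0,1]$ that share all but finitely many moments agree on $(0,1]$. This proves (d).

\smallskip{\it Proof of (c).} Trees with four sites have $\lambda_{\max}\le\sqrt3$, and trees with five have $\lambda_{\max}\le2$. So just below $y=2$ only the plaquette contributes, and $\mathcal I(2-)=1/4$. Just above $y=2$ only the plaquette with one pendant site contributes.

Put the origin at the site of attachment, with the weight $\|g\|^2$ as in (b), and set $y=2$. Write the plaquette amplitudes as $1,1-\beta,1-\alpha,1-\gamma$ in cyclic order, and the pendant amplitude as $\rho$. The conditions $u\ge0$, $u_*\ge0$ become
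\[
0<\rho\le\tfrac12,\qquad\alpha\le2\beta,\qquad\alpha\le2\gamma,\qquad\beta+\gamma\le2\alpha,\qquad\beta+\gamma\le\rho .
\]
At fixed $\rho$, the point $(\alpha,\beta,\gamma)/\rho$ ranges over the tetrahedron with vertices
\[
(0,0,0),\qquad(\tfrac12,\tfrac34,\tfrac14),\qquad(\tfrac12,\tfrac14,\tfrac34),\qquad(1,\tfrac12,\tfrac12).
\]
With $\Delta=\|g\|^4-4\sum_xg_x^4$, the change of variables from $u$ gives
\[
(\tfrac14-I_2)\|g\|^2du=\frac{\omega\Delta}{4\rho^2}\,d\rho\,d\alpha\,d\beta\,d\gamma,\qquad
\omega=\frac{2-\alpha}{(1-\alpha)^2}\cdot\frac{2-\beta-\gamma}{(1-\beta)^2(1-\gamma)^2}\cdot\frac1{\|g\|^2}.
\]
The first two factors of $\omega$ lie in $[2,6]$. The sum $s$ of the squared plaquette amplitudes lies in $[9/4,4]$, and $\|g\|^2=s+\rho^2$. Hence $16/17\le\omega\le16$.

Let $\bar g\le1$ be the mean of the four plaquette amplitudes, and let $\sigma_j$ be the sum of the $j$th powers of their deviations from $\bar g$. Expanding gives
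\[
\Delta=s(2\rho^2-4\sigma_2)-3\rho^4-16\bar g\sigma_3+5\sigma_2^2-4\sigma_4 .
\]
Here $\sigma_4\le\sigma_2^2$, and
\[
\sigma_3=\tfrac38\big(\alpha^2-(\beta-\gamma)^2\big)(\beta+\gamma-\alpha)\le\tfrac38\alpha^2(\rho-\alpha)\le\rho^3/18 .
\]
The function $2-4\sigma_2/\rho^2$ is concave on the tetrahedron, with vertex values $2,\frac34,\frac34,0$. Also $3\rho^2+8\rho/9<6/5$. It follows that $\Delta/\rho^2$ is at least the affine function with vertex values $\frac{33}{10},\frac{39}{80},\frac{39}{80},-\frac65$.

The mean of this affine function exceeds $0.76$. Its negative part has mean $\frac3{10}\cdot\frac4{15}\cdot(\frac{32}{45})^2<0.041$. Since $\frac{16}{17}(0.76)>16(0.041)$, the integral of $\omega\Delta$ is positive for every $\rho$. This proves (c) and completes Theorem 2.

\smallskip{\it Proof of Theorem 3.} Put $y=\zeta/W$, and make the truncation above with $n=2$. With probability tending to one, all $u_x$ with $0<|x|\le4$ exceed $W^{2/3}$. In that case $g_x=(1+o(1))/u_x$ for the $2d$ neighbors of the origin. So $Wu_*$ converges in law to $\sum_jU_j^{-1}-\zeta$. This law has no atoms, and (\ref{palm}) gives the first limit in (\ref{round}).

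For $O=1-I_2$ we use $O(g)\le2\sum_{x\ne0}g_x^2$. If no site is shallow, then $|g_x|\le C/u_x$ on the deep sites. The contribution to the expectation in (\ref{palm}) is then at most $CW^{-5/4}$.

If exactly one site $x_1$ is shallow, the deep amplitudes are at most $CW^{-1/4}(1+|g_{x_1}|)$, and
\[
\big|(y+u_{x_1})g_{x_1}-\mathbf 1\{x_1\sim0\}\big|\le CW^{-1/4}(1+|g_{x_1}|).
\]
Hence $O(g)\le C\min(1,u_{x_1}^{-2})$. At fixed $u=u_{x_1}>0$, the value $O(g)$ tends to zero unless $x_1\sim0$. If $x_1\sim0$, it tends to $2u^2/(1+u^2)^2$, while $u_*\to1/u>0$. Dominated convergence gives
\[
W^2N_{1-I_2}\Big(\frac W2+\frac\zeta W\Big)\to2d\int_0^\infty\frac{2u^2\,du}{(1+u^2)^2}=\pi d .
\]
Division by the first limit in (\ref{round}) proves the second.

\end{document}
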